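\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\conv{\mathrm{conv}}
\def\vol{\mathrm{Vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}
\title{Normality of Cyclic Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An integral polytope is normal if every lattice point of its $m$th dilate is a sum of $m$ lattice points of the polytope. Hibi, Higashitani, Katth\"an and Okazaki posed the problem of classifying the normal cyclic polytopes, and proved normality in dimension $d$ when consecutive parameters differ by at least $d^2-1$. We give the classification in every dimension. In particular, a difference of $2$ always suffices, and a cyclic polytope is normal if and only if it is very ample.
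\end{abstract}
\maketitle

\section{Introduction}
An integral polytope $P\subset\R^d$ is \textit{normal} if, for every positive integer $m$, each lattice point of $mP$ is a sum of $m$ lattice points of $P$. It is \textit{very ample} if there are only finitely many exceptions, all $m$ taken together. Normality says that the Ehrhart polynomial of $P$ is the Hilbert function of its toric ring. We decide both properties for the following polytopes.

\begin{defn}
Let $T=\{t_1<\dots<t_n\}$ be a set of $n>d$ integers. The {\bf cyclic polytope} on $T$ is
$$C_d(T)=\conv\{(t_i,t_i^2,\dots,t_i^d) : 1\le i\le n\}.$$
The {\bf gaps} of $T$ are the numbers $g_i=t_{i+1}-t_i$. We call a finite set of integers {\bf separated} if all of its gaps, except possibly the first and the last, are at least $2$.
\end{defn}

\begin{thm}\label{main}
The polytope $C_d(T)$ is normal if and only if it is very ample, and this happens exactly in the following cases:
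\begin{itemize}
\item[(i)] $d\le 3$;
\item[(ii)] $d=4$, $g_2\ge2$ and $g_{n-2}\ge 2$;
\item[(iii)] $d\ge5$ and $T$ is separated.
\end{itemize}
\end{thm}

Liu \cite{Liu} proved the conjecture of \cite{conj} that $mC_d(T)$ contains exactly $\sum_{k=0}^d\vol_k(C_k(T))m^k$ lattice points, where $\vol_0=1$. Theorem \ref{main} tells us when all of these points come from $C_d(T)$ itself. It also classifies the Cohen--Macaulay toric rings of cyclic polytopes, since for these rings that property is equivalent to normality \cite{HHKO2}.

The classification problem was posed by Hibi, Higashitani, Katth\"an and Okazaki \cite{HHKO}. As a first step they asked for the least $\gamma_d$ such that $C_d(T)$ is normal whenever all gaps are at least $\gamma_d$. The edge joining two vertices has lattice length $|t_i-t_j|$, so Gubeladze's results on polytopes with long edges \cite{Gub} give $\gamma_d\le d(d+1)$; see also \cite{HH}. In \cite{HHKO} this was improved to $\gamma_d\le d^2-1$, and the following obstruction was found.

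\begin{thm}[\cite{HHKO}]\label{obst}
If $d\ge4$ and $g_2=1$, then $C_d(T)$ is not very ample.
\end{thm}

The necessity of our conditions follows quickly from Theorem \ref{obst}, and the work lies in their sufficiency. Among the consequences are the value of $\gamma_d$ and, with Liu's formula, an exact count of sumsets.

\begin{cor}
We have $\gamma_d=1$ for $d\le3$ and $\gamma_d=2$ for $d\ge4$. The $m$-fold sumset of $C_d(T)\cap\Z^d$ has $\sum_{k=0}^d\vol_k(C_k(T))m^k$ elements for all $m$ if and only if one of {\rm (i)--(iii)} holds.
\end{cor}

We regard lattice points as measures on $T$ with integer moments, and move between them by divided differences. These lattice vectors underlie the triangular maps of \cite{Liu} and are the main tool of \cite{HHKO}. If a measure has an atom of weight at least $1/2$, we decompose it in the tangent cone at that atom. If it has none, we round its moments one at a time, using averages of divided differences. This settles the case of simplices (Theorem \ref{simplex}), which gives (i) and (iii). In dimension $4$ a normal cyclic polytope can contain simplices that are not normal, and we finish by showing that their missing decompositions are supplied by the other vertices.

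\section{Statements and Proofs}
A \textit{measure} is a finite real combination $\lambda=\sum_{x\in\Z}\lambda_x\delta_x$. We write $\lambda(f)=\sum\lambda_xf(x)$ and $\|\lambda\|=\sum|\lambda_x|$. The measures $f\lambda$ and $|\lambda|$ have weights $f(x)\lambda_x$ and $|\lambda_x|$. If $\lambda\ge0$, we call $\|\lambda\|$ its \textit{mass}, and we say that $\lambda$ \textit{dominates} $\mu$ if $\mu\le\lambda$. We translate and reflect sets of integers freely.

\begin{defn}
A measure $\lambda$ is {\it integral} if $\lambda(f)\in\Z$ for all $f\in\Z[t]$. A {\it unit} is a nonnegative integral measure of mass $1$.
\end{defn}

A nonnegative measure on $T$ of mass $m$ \textit{represents} the point $(\lambda(t),\dots,\lambda(t^d))$ of $mC_d(T)$. Division by a monic polynomial shows that a measure on at most $d+1$ points is integral as soon as its moments of orders $0,\dots,d$ are integers. By Carath\'eodory's theorem, every lattice point of $mC_d(T)$ is therefore represented by an integral measure on at most $d+1$ points. Since subsets of separated sets are separated, normality in cases (i) and (iii) follows from the next theorem.

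\begin{thm}\label{simplex}
Suppose that $S$ is separated or that $|S|\le4$. Then every nonzero nonnegative integral measure on $S$ dominates a unit, and hence is a sum of units.
\end{thm}

For a set $U$ of $j+1$ integers, the divided difference
$$D_U=\sum_{x\in U}\frac{\delta_x}{\prod_{x'\in U\setminus\{x\}}(x-x')}$$
is integral. It has \textit{order} $j$, by which we mean that $D_U(t^i)=0$ for $i<j$ and $D_U(t^j)=1$. The weights of $|D_U|$ can only decrease when the gaps of $U$ are enlarged, and
\begin{equation}\label{rec}
D_U=\frac{D_{U\setminus\min U}-D_{U\setminus\max U}}{\max U-\min U}.
\end{equation}
Each weight of an integral measure on $U$ is an integer multiple of the corresponding weight of $D_U$. We begin with measures that have a heavy atom.

\begin{defn}
A {\it piece at $a$} is a nonzero measure $h\ge0$ such that $h_a=0$ and $(t-a)h$ is integral. It is {\it short} if $\|h\|\le1$, and {\it irreducible} if it dominates no other piece at $a$. A {\it long} piece is an irreducible piece that is not short.
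\end{defn}

The pieces at $a$ supported in a finite set lie in a lattice, so every piece is a sum of irreducible ones. If $h$ is short, then $h+(1-\|h\|)\delta_a$ is a unit. If $\lambda\ge0$ is integral, then $\lambda-\lambda_a\delta_a$ is a piece at $a$ or zero.

\begin{lem}\label{heavy}
Let $\lambda\ge0$ be integral with $\|\lambda\|\ge2$ and $\lambda_a\ge1/2$. If $\lambda-\lambda_a\delta_a$ is a sum of short pieces, then $\lambda$ dominates a unit.
\end{lem}

\begin{proof}
We may assume $\lambda_a<1$, so the pieces have total mass greater than $1$. Either one of them has mass at least $1/2$, or we can add them one at a time until the mass first reaches $1/2$. In both cases we get a piece $h\le\lambda$ with $1/2\le\|h\|\le1$, and $\lambda$ dominates $h+(1-\|h\|)\delta_a$.
\end{proof}

\begin{lem}\label{end}
If $a$ is the least or greatest element of $S$ and Theorem \ref{simplex} holds for $S\setminus\{a\}$, then no long piece at $a$ is supported in $S$.
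\end{lem}

\begin{proof}
If $h$ is a piece, then $|t-a|h$ dominates a unit $\nu$. So $h$ dominates the short piece $\nu/|t-a|$.
\end{proof}

When $h$ is a long piece at $0$, we put $y_x=|x|h_x$ and $K=h(t)\in\Z$. The measure $\delta_x/|x|$ is a short piece, and so is the restriction of $D_{\{x,0,s\}}$ to $\{x,s\}$ for $x<0<s$. Neither is dominated by $h$, so
\begin{equation}\label{basic}
y_x<1\ \text{ for all }x,\qquad \min(y_x,y_s)<\frac1{s-x}\ \text{ for }x<0<s.
\end{equation}
To recognize pieces, note that a nonzero measure $\rho\ge0$ with $\rho_0=0$ is a piece at $0$ provided that $\rho(t)\in\Z$ and $t(t-b)\rho$ is integral for some $b\in\Z$.

A gap equal to $1$ needs some more notation. For a measure $\nu$ on $\Z\setminus\{0,1\}$, let
$$A(\nu)=\nu\Big(\frac1t\Big),\qquad B(\nu)=\nu\Big(\frac1{t-1}\Big),\qquad\hat\nu=\frac{\nu}{t(t-1)}.$$
If $\nu\ge0$, then $\hat\nu\ge0$, $\hat\nu(t)=B(\nu)$ and $\|\hat\nu\|=B(\nu)-A(\nu)\le\|\nu\|/2$. We say that $\nu$ \textit{straddles} if $A(\nu)<0<B(\nu)$. A probability measure with mean $\bar t$ on two points $p<0$ and $q>1$ has
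\begin{equation}\label{two}
A=\frac{p+q-\bar t}{pq},\qquad B=\frac{p+q-1-\bar t}{(p-1)(q-1)}.
\end{equation}
Hence a straddling probability measure with integer mean has at least three points in its support, with some on each side of $\{0,1\}$. Finally, if $h$ is a long piece at $0$, then
\begin{equation}\label{noleft}
t(t-1)h\ \text{ dominates no unit $\nu'$ with }-h_1\le B(\nu')\le0.
\end{equation}
Indeed, $h$ would then dominate the piece $\hat\nu'-B(\nu')\delta_1$, whose mass is $-A(\nu')\le1$.

\begin{lem}\label{strip}
Let $h$ be a long piece at $0$ with $K\in\{0,1\}$, supported in a set $S\supset\{0,1\}$ with $|S|\le5$. Then $K=1$, and $t(t-1)h=\nu_0+\nu_1$, where $\nu_0$ is a straddling unit and $\nu_1\ge0$ is integral with $A(\nu_1)=0$. In particular, $|S|=5$.
\end{lem}

\begin{proof}
Let $U=S\setminus\{0,1\}$ and $\nu=t(t-1)h$. This measure is integral and nonzero, with $B(\nu)=K-h_1$ and $A(\nu)=K-\|h\|$. The probability measures on $U$ form a simplex of dimension at most $2$ whose lattice points are the units. By \eqref{two}, its regions $\{B\le0\}$ and $\{A\le0\le B\}$ have integral vertices. Integral polytopes of dimension at most $2$ are normal \cite[Corollary 2.54]{BG}, so both regions are normal.

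If $K=0$, then $\nu$ is a sum of units with $B\le0$, and their values of $B$ add up to $-h_1$. This contradicts \eqref{noleft}.

So $K=1$, and $\nu$ is a sum of units with $A\le0\le B$. By \eqref{noleft}, no unit in such a sum has $B=0$. At least one has $A<0$, so it straddles and $|U|=3$. The weights and the values of $A$ and $B$ of an integral measure on $U$ are integer multiples of those of $D_U$. Therefore, if $\nu'$ is a straddling unit, then $\nu'\pm D_U$ are units with $A\le0\le B$. If two summands $\nu',\nu''$ straddle, we replace them by $\nu'+D_U$ and $\nu''-D_U$, and repeat until one of them no longer straddles. In the end exactly one summand straddles, and the others have $A=0$.
\end{proof}

\begin{prop}\label{cone}
Suppose that $S$ is separated or that $|S|\le4$, and that Theorem \ref{simplex} holds for the proper subsets of $S$. Then no long piece at a point of $S$ is supported in $S$.
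\end{prop}

\begin{proof}
Let $h$ be such a piece, at $0$. By Lemma \ref{end}, $S$ has both positive and negative elements. If $S$ is not separated, we may assume $S=\{p<0<1<r\}$. Then $K=y_1+y_r-y_p\in\{0,1\}$, contrary to Lemma \ref{strip}. So $S$ is separated.

Choose $b$ with $y_b$ maximal, and reflect so that $b>0$. By \eqref{basic},
\begin{equation}\label{neg}
h_x<\frac1{|x(x-b)|}\qquad(x<0).
\end{equation}
Put $z_b=y_b$. For any other $x>0$, let $z_x$ be the largest multiple of $1/|x-b|$ that is at most $y_x$. We claim that $\sum_{x>0}z_x<1$. If not, we add up measures $\delta_x/(x|x-b|)$ with $x>0$ and $x\ne b$, staying below $h$, until the first moment $u$ of the sum first reaches $1-y_b$. Each step raises $u$ by at most $y_b$, so $u<1$. Adding $(1-u)\delta_b/b$ now gives a short piece dominated by $h$. This proves the claim. It follows that
\begin{equation}\label{total}
1<\|h\|\le Z+F_-+F_0+F_+,
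\end{equation}
where $Z=\sum_{x>0}z_x/x$, and $F_-,F_0,F_+$ are the sums of $1/|x(x-b)|$ over the points of $S$ with $x<0$, with $0<x<b$ and with $x>b$.

We estimate these terms. Both $F_-$ and $F_+$ have the form $\sum_{j=1}^kf(u_j)$ with $f(u)=1/(u(u+b))$. Here $u_j\ge2j$, except that $u_k$ may be $2k-1$. For $k\ge2$ we have $f(2k-1)\le\sum_{j\ge k}f(2j)$, because $f(v)\ge(u/v)^2f(u)$ for $v\ge u$, and $\sum_{j\ge k}((2k-1)/(2j))^2\ge(2k-1)^2/(4k)>1$. Thus each of $F_\pm$ either is the single term $1/(b+1)$ or is at most
$$\sigma(b)=\sum_{j\ge1}\frac1{2j(2j+b)}.$$
The function $\sigma$ is decreasing, with $\sigma(1)=1-\log2<1/3$, $\sigma(2)=1/4$ and $\sigma(4)=3/16$.

Next, $F_0=\frac1b\sum\big(\frac1x+\frac1{b-x}\big)$, summed over the $k$ points of $S$ between $0$ and $b$. Let $H_k$ be the $k$th harmonic number. If $b\ne\max S$, then $F_0\le H_k/(2k+2)\le1/4$. If $b=\max S\ge4$, then $F_0\le H_{2k}/\max(4,2k+1)\le5/12$.

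Finally, $z_x<1/2$ for $x\ne b$. If $b\ge4$, then $S$ omits $1$ and one of $2,3$, so $Z\le3/8$. If $b=4\ne\max S$, then $3\notin S$ and $z_2=0$, so $Z\le1/4$. We arrive at the following upper bounds.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{l|cccc}
 & Z & F_- & F_0 & F_+\\ \hline
b\ge5,\ b\ne\max S & 3/8 & 3/16 & 1/4 & 3/16\\
b\ge4,\ b=\max S & 3/8 & 1/5 & 5/12 & 0\\
b=4\ne\max S & 1/4 & 1/5 & 1/4 & 1/5\\
b=3,\ 2\notin S & 1/3 & 1/4 & 0 & 1/4\\
b=2,\ -1\notin S,\ 3\notin S & 1/2 & 1/4 & 0 & 1/4
\end{array}$$
Every row contradicts \eqref{total}. Three cases remain.

\textit{Case 1: $b=1$.} Then $1=\max S$. Since $F_-\le1/2$, we have $h_1>1/2$. The measure $t(t-1)h$ is nonzero and supported on the negative points of $S$, so it dominates a unit $\nu'$ with $-1/2\le B(\nu')<0$. This contradicts \eqref{noleft}.

\textit{Case 2: $b=2$, $-1\in S$ and $3\notin S$.} Then $-1=\min S$. Since $Z+F_+\le3/4$, we have $1/4<h_{-1}<1/3$. For $x\ge4$, \eqref{basic} now gives $y_x<1/(x+1)$. The estimate by $\sigma(1)$, applied to the positive points of $S$, yields $\sum_{x\ge4}h_x\le\sigma(1)-1/6<1/6$. Hence $\|h\|<1/3+1/2+1/6=1$.

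\textit{Case 3: the positive points of $S$ are $2$ and $3$.} Since $F_-\le1/3$, we have $y_2/2+y_3/3>2/3$, and in particular $y_3>1/2$. Consider measures
$$\rho=\sum_{u\ge1}\frac{N_u\,\delta_{-u}}{u(u+2)(u+3)}\le h$$
with integers $N_u\ge0$, and put $X=\sum N_u/(u+3)$ and $X'=\sum N_u/(u+2)$. Then $X'\le4X/3$ and $\|\rho\|\le X/3$.

Suppose that some $\rho$ has $X\ge1-y_3$. Lowering an $N_u$ by one changes $X$ by at most $1/4$, so we can arrange that $1-y_3\le X<5/4-y_3$. Then $X'<5/3-4y_3/3<4/3-2y_3/3<y_2$, and $h$ dominates
$$\rho+\frac{X'}2\delta_2+\frac{1-X}3\delta_3.$$
This measure takes the values $1$ and $0$ on $t(t-2)$ and $t(t-3)$, and its product with $t(t-2)(t-3)$ has integer weights. So it is a piece. Its mass is at most $(1+2X)/3<1$, a contradiction.

Therefore $X<1-y_3$ even when every $N_u$ is as large as possible. Since $\sum_{u\ge1}1/(u(u+2)(u+3))=5/36<1/6$, we get
$$\|h\|<\frac{1-y_3}3+\frac16+\frac12+\frac{y_3}3=1.\qedhere$$
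\end{proof}

We turn to measures without a heavy atom.

\begin{lem}\label{round}
Let $E_1,\dots,E_k$ be measures of orders $1,\dots,k$, and let $L=\sum|E_j|$. If $L\le\lambda$ and $\|L\|/2\le1\le\|\lambda\|-\|L\|/2$, then $\lambda$ dominates a probability measure whose moments of orders $1,\dots,k$ are integers.
\end{lem}

\begin{proof}
Choose $\mu$ of mass $1$ with $L/2\le\mu\le\lambda-L/2$. For $j=1,\dots,k$ in turn, add $\theta_jE_j$ with $|\theta_j|\le1/2$ to make the $j$th moment an integer. This leaves the lower moments unchanged.
\end{proof}

\begin{prop}\label{light}
Let $S$ be separated, and let $\lambda\ge0$ be a measure on $S$ with $\|\lambda\|\ge2$ and all weights less than $1/2$. Then $\lambda$ dominates a unit.
\end{prop}

\begin{proof}
Note that $|S|\ge5$. Let $V=\{v_1<v_2<v_3<v_4\}\subset S$. Up to reflection, the gaps of $V$ are at least $(1,2,2)$ or at least $(1,4,1)$. For these two extreme patterns, $\|D_V\|$ equals $3/10$ and $1/6$, and the measure
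$$L_V=|D_{\{v_1,v_4\}}|+|D_{\{v_1,v_3,v_4\}}|+|D_V|$$
has weights $(\frac13,\frac18,\frac14,\frac{13}{40})$ and $(\frac7{30},\frac1{20},\frac14,\frac{11}{30})$. So, after reflecting if necessary, all weights of $L_V$ are at most $11/30$.

A subset $U\subset S$ with $j+1$ elements has diameter at least $2j-2$. By \eqref{rec} and induction, $\|D_U\|\le a_j:=\frac{3}{5\,(j-1)!}$ for $j\ge3$. Moreover, $\sum_{j\ge4}a_j=\frac35(e-\frac52)<\frac2{15}$.

Write $\lambda(R)=\sum_{x\in R}\lambda_x$. Among the subsets $R\subset S$ with $|R|\ge4$, choose one that maximizes $\lambda(R)-\sum_{4\le j<|R|}a_j$, and let $k=|R|-1$. Then $\lambda(R)\ge2-\sum_{j>k}a_j$. For every $R'\subset R$ we claim that
\begin{equation}\label{tails}
\lambda(R\setminus R')\ge\frac{11}{30}\max(4-|R'|,0)+\sum_{\max(4,|R'|)\le j\le k}a_j.
\end{equation}
For $|R'|\ge4$ this is the maximality of $R$. For $|R'|\le3$ it follows from $\lambda(R')\le|R'|/2$ and $\frac12-\frac{11}{30}=\frac2{15}$.

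For an ordering $x_0,\dots,x_k$ of $R$, let
$$L=L_{\{x_0,\dots,x_3\}}+\sum_{j=4}^k|D_{\{x_0,\dots,x_j\}}|.$$
By \eqref{tails}, $L$ gives each set $\{x_i,\dots,x_k\}$ at most the weight that $\lambda$ gives it. Summing by parts, we obtain $L(f)\le\lambda(f)$ for every function $f\ge0$ on $R$ that is weakly increasing in this ordering. Thus every $f\ge0$ on $R$ satisfies $L(f)\le\lambda(f)$ for one of the measures $L$. By the separation theorem, $\lambda$ dominates a convex combination of them.

Let $E_j$ be the same convex combination of the divided differences of order $j$. Then $\sum|E_j|\le\lambda$ and $\sum\|E_j\|\le\frac{44}{30}+\frac2{15}=\frac85$. Since $\lambda(R)-\frac45>1$, Lemma \ref{round} applies to the restriction of $\lambda$ to $R$. The resulting measure lives on $k+1$ points, so it is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplex}]
We use induction on $|S|$, and may assume that the mass is at least $2$. If some weight is at least $1/2$, we apply Proposition \ref{cone} and Lemma \ref{heavy}. Otherwise $|S|\ge5$, and we apply Proposition \ref{light}.
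\end{proof}

In dimension $4$ we must deal with sets of five points that are not separated. Light measures still cause no trouble.

\begin{lem}\label{five}
Let $\lambda\ge0$ be an integral measure on a set $S$ of five integers, with $\|\lambda\|\ge2$ and all weights less than $1/2$. Then $\lambda$ dominates a unit.
\end{lem}

\begin{proof}
The mass is $2$. It suffices to find measures of orders $1,2,3$ with $|E_1|+|E_2|+|E_3|\le\lambda$. Indeed, Lemma \ref{round} then gives a probability measure $\mu\le\lambda$ whose first three moments are integers. We add a real multiple of $D_S$ to $\mu$ until $\mu_x\in\{0,\lambda_x\}$ for the first time at some $x$. Then $\mu$ takes an integer value on the monic quartic vanishing on $S\setminus\{x\}$, so $\mu$ is a unit. (This step is the fiber property of \cite[Lemma 5.1]{conj}.)

The weights $\pi_x=1-2\lambda_x$ are positive and add up to $1$, and
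\begin{equation}\label{avg}
\lambda=\sum_{x\in S}\pi_x\cdot\tfrac12\mathbf 1_{S\setminus\{x\}},
\end{equation}
where $\mathbf 1_V=\sum_{v\in V}\delta_v$. Let $V=\{v_1<\dots<v_4\}$, and take $E_1=D_{\{v_1,v_4\}}$ and $E_3=D_V$. If the gaps of $V$ are $(1,1,2)$, take $E_2=D_{\{v_1,v_3,v_4\}}$. Then $\sum|E_j|$ has weights $(\frac12,\frac13,\frac12,\frac5{12})$. If they are $(1,2,1)$, let $E_2$ be the average of $D_{\{v_1,v_2,v_4\}}$ and $D_{\{v_1,v_3,v_4\}}$. The weights are then $(\frac12,\frac13,\frac13,\frac12)$. So we can achieve $\sum|E_j|\le\frac12\mathbf 1_V$ unless $V$ consists of consecutive integers. If $S$ has no such subset, we average according to \eqref{avg} and are done.

It remains to treat $S=\{0,1,2,3,x\}$ with $x\ge4$. The measure
$$\pi'=(x-t)\pi=(x-t)\mathbf 1_S-2(x-t)\lambda$$
is integral and has positive weights on $\{0,1,2,3\}$. The weights of $(x-t)\lambda$ at $1$ and $2$ lie in $\frac12\Z$, so $\pi'_1$ and $\pi'_2$ are positive integers. Hence $\pi'(t)\ge4$. The mass of $\pi'$ is even and exceeds $2$, so $\pi'(1)\ge4$. Using $1/(x-i)\ge(x-2+i)/(x-1)^2$, we find
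$$s:=\sum_{i=0}^3\pi_i\ge\frac{(x-2)\pi'(1)+\pi'(t)}{(x-1)^2}\ge\frac4{x-1}.$$
As $s<1$, this forces $x\ge6$.

For $V=\{i<j<k<x\}\subset S$, take $E_1=D_{\{i,x\}}$, $E_2=D_{\{i,k,x\}}$ and $E_3=D_V$. The weights of $\sum|E_l|$ at $i,j,k,x$ are at most $\frac2{x-1},\frac1{x-2},\frac1{x-3},\frac2{x-1}$, and so at most $s/2$. We average over the four sets $V=S\setminus\{v\}$, $0\le v\le3$, with weights $\pi_v/s$. By \eqref{avg}, the result is dominated by $\lambda$.
\end{proof}

Long pieces do occur in dimension $4$. The ones we will meet all have the form described in Lemma \ref{strip}.

\begin{lem}\label{facet}
Suppose that $0\in T$, $g_2\ge2$ and $g_{n-2}\ge2$. Let $h$ be a long piece at $0$, supported on the parameters of a facet of $C_4(T)$ that does not contain the vertex with parameter $0$. Then, after a reflection if necessary, $h_1>0$ and $K=1$.
\end{lem}

\begin{proof}
By Theorem \ref{simplex}, Proposition \ref{cone} and Lemma \ref{end}, the support of $h$ has four points, and both signs occur. Reflect so that $K\ge0$. By \eqref{basic}, $K\le2$.

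Suppose that $K=0$. By Lemma \ref{strip} and reflection, $h_1=h_{-1}=0$. So $\|h\|\le W$, where $W=\sum_{x>0}y_x=\sum_{x<0}y_x$. If one side has a single point, then $W<1$. Otherwise, \eqref{basic} bounds both values on the side opposite to the largest $y_x$ by $1/4$, and again $W<1$. This is a contradiction.

Suppose that $K=1$ and $h_1=0$. There are at least two positive points. If there are three, one of them has $y_x>1/3$. The negative point $p$ then has $y_p<1/3$ by \eqref{basic}, and $\|h\|\le(1+y_p)/2+y_p<1$. If the points are $p'<p<0<s<q$, then $y_q>y_p+y_{p'}$. So \eqref{basic} gives $y_p<1/4$ and $y_{p'}<1/5$, and
$$\|h\|\le\frac{1+y_p+y_{p'}}3+\frac{y_s}6+y_p+\frac{y_{p'}}2<\frac12+\frac13+\frac16=1.$$

It remains to exclude $K=2$. Here the points are $p<0<s<q<r$, with $y_s+y_q+y_r=2+y_p$. By Gale's evenness condition \cite{Gale}, $r=t_n$, and $s,q$ are consecutive in $T$. Since $g_{n-2}\ge2$,
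\begin{equation}\label{gale}
r-q=1\ \Longrightarrow\ q-s\ge2,\qquad q-s=1\ \Longrightarrow\ r-q\ge3.
\end{equation}
The measure $y$ dominates no unit $\mu$ on $\{s,q,r\}$, since $\mu/t$ would be a short piece. Two of these three points have the same parity, and weights $1/2,1/2$ on them form a unit. So we can name the points $i,j,k$ with $y_i<1/2$. Then $y_j+y_k>3/2$. If $|j-k|\ge2$, then $y_j+y_k\ge1+1/|j-k|$, and $y$ dominates a unit on $\{j,k\}$. Hence $|j-k|=1$.

Let $j$ be the nearer of the two points to $i$, at distance $\ell$, and put $N=\lceil\ell(1-y_j)\rceil\le\lceil\ell/2\rceil$. The unit $\delta_j+ND_{\{i,j,k\}}$ has weights $1-N/\ell\le y_j$ at $j$ and $N/(\ell+1)\le y_k$ at $k$. So its weight $N/(\ell(\ell+1))$ at $i$ exceeds $y_i$. As $1-y_j<y_i$, we have $N<\ell y_i+1$. Together these give $\ell^2y_i<1$, and hence $N=1$. Thus
$$y_p<y_i<\frac1{\ell(\ell+1)}.$$
We now use \eqref{gale}. If $i=s$, then $\ell\ge2$ and $\|h\|<\frac16+\frac16+\frac13+\frac14<1$. If $i=r$ and $s\ge2$, then $\ell\ge3$ and $\|h\|<\frac1{12}+\frac12+\frac13+\frac1{12}=1$.

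In the last case $(s,q)=(1,2)$ and $\ell=r-2\ge3$, so $y_1,y_2>1-y_r>11/12$. Put $u=-p$. The integer $h(t(t-2))=(u+2)y_p-y_1+\ell y_r$ exceeds $-1$. Hence $(u+2)y_p>1-(\ell+1)y_r>2/3$. With $M=\lfloor(u+1)/2\rfloor$, the restriction of $\frac12\delta_2-MD_{\{p,0,1,2\}}$ to $\{p,1,2\}$ is a piece. Its values of $y$ at $p,1,2$ are
$$\frac M{(u+1)(u+2)}\le\frac1{2(u+2)},\qquad\frac M{u+1}\le\frac12,\qquad1-\frac M{u+2}\le\frac34.$$
So it is dominated by $h$. It vanishes at $r$, contrary to the irreducibility of $h$.
\end{proof}

The next lemma explains why a gap equal to $1$ does no harm in dimension $4$ when there are two parameters on each side of it.

\begin{lem}\label{twotwo}
Let $p'<p<0<1<q<r$ be integers. For every probability measure on $\{p',p,q,r\}$ with integer mean $\bar t$, there is one with the same first two moments that does not straddle.
\end{lem}

\begin{proof}
The probability measures with these moments form a segment in the direction $D_{\{p',p,q,r\}}$, whose weights alternate in sign. Suppose that both ends straddle. Then one end has support $\{p',p,q\}$ or $\{p',q,r\}$, and the other has support $\{p',p,r\}$ or $\{p,q,r\}$.

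On $\{p,q,r\}$ we have
$$\frac1{t-1}\le\frac{p+q-1-t}{(p-1)(q-1)},\qquad\frac1t\ge\frac{p+r-t}{pr}.$$
So a straddling measure with this support has $p+q\le\bar t<p+r$. The reflection $t\mapsto1-t$ exchanges $A$ and $-B$, and shows that one with support $\{p',p,q\}$ has $p'+q\le\bar t<p+q$. The same bounds apply to $\{p',q,r\}$ and $\{p',p,r\}$. They rule out the pair of supports $\{p',p,q\},\{p,q,r\}$ and the pair $\{p',q,r\},\{p',p,r\}$.

After a reflection, the supports are therefore $\{p',p,q\}$ and $\{p',p,r\}$. Let $X\ge0$ be the common value of the two measures on $(t-p')(t-p)$, and put $\ell=\bar t-p'-p$. A probability measure on $\{p',p,x\}$ with these moments satisfies
$$p'px\,A=X-x\ell,\qquad(p'-1)(p-1)(x-1)B=X-(x-1)(\ell+1).$$
Taking $x=q$ in the first identity gives $X<q\ell$, so $\ell>0$. Taking $x=r$ in the second gives $X>(r-1)(\ell+1)>q\ell$. This is a contradiction.
\end{proof}

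\begin{proof}[Proof of Theorem \ref{main}]
We have proved normality in cases (i) and (iii). Assume (ii), and let $w$ be a lattice point of $mC_4(T)$ with $m\ge2$. It suffices to write $w$ as the sum of a lattice point of $C_4(T)$ and a point of $(m-1)C_4(T)$.

Choose a measure $\lambda$ of mass $m$ representing $w$, and a point $a\in T$, so that $\lambda_a$ is as large as possible. If $\lambda_a<1/2$, we apply Lemma \ref{five} to a representation on five points. So assume that $\lambda_a\ge1/2$, and translate so that $a=0$. By maximality, $\lambda-\lambda_0\delta_0$ is supported on a facet not containing the vertex with parameter $0$. In particular, $\lambda$ is integral. If $\lambda-\lambda_0\delta_0$ is a sum of short pieces, Lemma \ref{heavy} applies.

Otherwise $\lambda$ dominates a long piece $h$ at $0$. By Lemmas \ref{facet} and \ref{strip}, we may assume that $h_1>0$, $h(t)=1$ and $t(t-1)h=\nu_0+\nu_1$, where $\nu_0$ is a straddling unit and $A(\nu_1)=0$. The support of $\nu_0$ has points on both sides of $\{0,1\}$. Since $g_2,g_{n-2}\ge2$, the set $T$ has at least two points on each side. By Lemma \ref{twotwo}, some probability measure $\nu'$ on $T\setminus\{0,1\}$ has the same first two moments as $\nu_0$ and does not straddle.

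If $A(\nu')\ge0$, put $\eta=\nu'-\nu_0$. The measure $\hat\eta-B(\eta)\delta_1+A(\eta)\delta_0$ vanishes on all polynomials of degree at most $4$. A small positive multiple of it can be added to $\lambda$ without creating negative weights, and this increases $\lambda_0$. That is impossible, so $B(\nu')\le0$. Moving $\nu'$ toward $\nu_0$, we may assume that $B(\nu')=0$.

Now let $\mu=\hat\nu_1+(1-B(\nu_1))\delta_1$. Since $B(\nu_1)\le1-h_1$ and $A(\nu_1)=0$, this is a unit. The measures $h$ and $\mu+\hat\nu'$ agree on $t$ and on $t^{j+1}(t-1)$ for $j=0,1,2$, so they have the same moments of orders $1,\dots,4$. Thus $w$ is the sum of the points represented by $\mu$ and by
$$(\lambda-\lambda_0\delta_0-h)+\hat\nu'+\big(\lambda_0+\|h\|-1-\|\hat\nu'\|\big)\delta_0.$$
The latter measure has mass $m-1$. It is nonnegative because $\lambda_0\ge1/2$, $\|h\|>1$ and $\|\hat\nu'\|\le1/2$. Hence $C_4(T)$ is normal.

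Normal polytopes are very ample, so it remains to show that $C_d(T)$ is not very ample when (i)--(iii) all fail. For $d=4$ this is Theorem \ref{obst} together with its reflection. Let $d\ge5$, and suppose that $g_i=1$ with $2\le i\le n-2$. Multiply $\prod_{j=i-1}^{i+2}(t-t_j)$ by $t-t_1$ if $i\ge3$, and by $t_n-t$ if $i=2$. The product is nonnegative on $T$ and vanishes on a set $S$ of five points, so $S$ spans a face of $C_d(T)$. The lattice points in the dilates of this face correspond to the nonnegative integral measures on $S$, as do those in the dilates of $C_4(S)$. The second or third gap of $S$ is $1$, so infinitely many of these points fail to decompose. They also fail to decompose in $C_d(T)$, because all summands would have to lie in the face.
\end{proof}

\section{Examples and Question}
The examples below show the three kinds of behavior in Theorem \ref{main}.

\begin{ex}
The set $T=\{0,1,3,5,6\}$ is separated, so $C_4(T)$ is normal, although two of its edges have lattice length $1$. The volumes of $C_1(T),\dots,C_4(T)$ are $6,33,180,900$. Hence the $m$-fold sumset of the $1120$ lattice points of $C_4(T)$ has exactly
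$$900m^4+180m^3+33m^2+6m+1$$
elements.
\end{ex}

\begin{ex}
Let $T=\{-1,0,1,2,3\}$. The measure with weights $(\frac5{24},\frac56,\frac34,\frac16,\frac1{24})$ represents the lattice point $w=(1,2,3,7)$ of $2C_4(T)$. Its value on $t(t-1)$ is $1$. So in a decomposition into two units, one of them would be $\delta_0$ or $\delta_1$, and neither is dominated. Its restriction to $T\setminus\{0\}$ is a long piece of mass $7/6$. The straddling unit of Lemma \ref{strip} is $\frac5{12}\delta_{-1}+\frac13\delta_2+\frac14\delta_3$, with $A=-1/6$ and $B=1/4$.

If we add the parameter $-2$, then $w$ decomposes, because it is also represented by the sum of the units $\delta_0$ and $\frac1{24}\delta_{-2}+\frac14\delta_0+\frac13\delta_1+\frac38\delta_2$.
\end{ex}

\begin{ex}
For $T=\{0,1,3,4,6,7\}$ the gaps are $(1,2,1,2,1)$. So $C_4(T)$ is normal, but $C_5(T)$ is not even very ample.
\end{ex}

A unimodular triangulation is the usual reason for a polytope to be normal, and our proof does not produce one. This leaves the following open.

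\begin{ques}
Which of the polytopes in Theorem \ref{main} have a regular unimodular triangulation? Is there a constant $g$, independent of $d$, such that $C_d(T)$ has one whenever all gaps of $T$ are at least $g$?
\end{ques}

\end{document}
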